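\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbf A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

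\begin{document}

\title{Wonderful varieties of simply laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an adjoint semisimple complex group with simply laced Dynkin diagram. We give a short proof that wonderful $G$-varieties are classified by spherical systems. This contains the theorem of Bravi and Pezzini for groups of type $\mathsf A$~$\mathsf D$. We obtain the Lie algebra of a generic stabilizer by deforming a horospherical subalgebra. Kostant's theorem reduces the deformation problem to pairs of spherical roots, where it has an explicit solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an adjoint semisimple group over $\C$. Luna attached to every wonderful $G$-variety a combinatorial datum, its \emph{spherical system}, and showed that this gives a bijection when $G$ has type $\mathsf A$ (\cite{L01}). Bravi and Pezzini did the same for groups with components of types $\mathsf A$ and $\mathsf D$ (\cite{BP05}).

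Here we give a short proof of their theorem, both existence and uniqueness. It covers type $\mathsf E$ at no extra cost.

The classification is now known for all $G$. Type $\mathsf E$ is due to Bravi (\cite{Br07}). Uniqueness in general is due to Losev (\cite{Lo09}), with a second proof in \cite{AC18}. Existence was completed by Bravi and Pezzini (\cite{BP14}, \cite{BP15}, \cite{BP16}), again by reduction to a long list of primitive systems. Cupit-Foutou proposed a different proof through the invariant Hilbert schemes of Alexeev and Brion (\cite{CF09}, \cite{AB05}). We use none of these classification theorems, nor the list of reductive spherical subgroups. The list of rank one varieties enters because it is part of the definition of a spherical system. The rank two classification (\cite{Wa96}) enters only through Luna's result that the invariants of a wonderful variety satisfy the axioms.

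We build the Lie algebra of a generic stabilizer as a power series with one variable for each spherical root. By Kostant's theorem, a coefficient involving three or more variables is determined by the earlier ones up to conjugation. The obstruction to its existence lies in a group which either is zero or has a weight that is positive on some colour of $\A$. In the second case a bound on the poles along that colour removes the obstruction. The coefficients involving at most two variables come from explicit generators.

The closest earlier approach is that of \cite{CF09}, from which we take the idea of deforming a horospherical object and controlling the deformations by Lie algebra cohomology. The enlargement of the group by a torus indexed by the colours comes from \cite{B07} and \cite{CF09}. Spherical subalgebras are compared with their horospherical limits in \cite{B90}, and the deformation formalism is Richardson's (\cite{R69}). Generators satisfying inhomogeneous Serre relations are familiar for symmetric and pseudo-symmetric pairs (\cite{RV21}). Zhou recently used such generators, with a normal form under a unipotent group and invariant vectors, to realize the model wonderful variety (\cite{Z26}). The pairs of simple spherical roots belong to Luna's solvable case (see \cite{Av15}). The final construction as an orbit closure follows De Concini and Procesi (\cite{DP83}). To our knowledge, the new points are the reduction to pairs of spherical roots in Section~\ref{S3} and the uniform treatment of pairs in Section~\ref{S4}.

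\section{Wonderful varieties and their classification}

\subsection{Wonderful varieties}\label{SS21}

From now on the Dynkin diagram of $G$ is simply laced. When line bundles or representations occur, $G$ acts through its simply connected cover. Fix opposite Borel subgroups $B$, $B^-$, put $T=B\cap B^-$, and let $S$ be the set of simple roots. Roots have squared length $2$, and $\omega_\alpha$ denotes a fundamental weight. For each positive root $\delta$ choose root vectors $e_\delta,f_\delta$ of weights $\delta,-\delta$ with $[e_\delta,f_\delta]=\delta^\vee$.

\begin{definition}
A smooth complete $G$-variety is \emph{wonderful} if it has an open orbit whose complement is a union of smooth prime divisors with normal crossings and nonempty intersection, and if two points lie in the same orbit exactly when they lie on the same ones of these divisors.
\end{definition}

We use the local structure theorem in the following form.

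\begin{theorem}[\cite{BLV86}, \cite{Kn94}]\label{LST}
Let $s$ be a $B$-eigensection of a $G$-linearized line bundle on a $G$-variety $Y$. Let $P=P^uL$, with $T\subset L$, be the stabilizer of $\C s$, and let $\fn$ be the nilradical of the opposite parabolic subalgebra. Put $Y_s=\{s\neq0\}$ and
\[Z=\{y\in Y_s\colon (\xi s)(y)=0\text{ for all }\xi\in\fn\}.\]
Then the slice $Z$ is $L$-stable and $P^u\times Z\to Y_s$ is an isomorphism.
\end{theorem}

The following facts about a wonderful variety $X$ are standard (\cite{L96}, \cite{L01}, \cite[\S30]{T11}). It is spherical, it is determined by its open orbit, and $B^-$ fixes exactly one point of it. The $T$-weights of the normal space to the closed orbit at this point are the \emph{spherical roots}. They form a basis $\Sigma_X$ of the lattice of weights of $B$-eigenfunctions in $\C(X)$, and they index the boundary divisors $X^\sigma$.

The \emph{colours} are the $B$-stable prime divisors which are not $G$-stable. Let $s_D$ be the canonical section of $\cO(D)$ for a colour $D$. The slice of $\prod_Ds_D$ is $\C^{\Sigma_X}$. On it $(L,L)$ acts trivially, $T$ acts linearly with weights $\Sigma_X$, and the $X^\sigma$ cut out the coordinate hyperplanes. A $B$-eigenfunction of weight $-\gamma$, where $\gamma=\sum n_\sigma\sigma$, has divisor
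\begin{equation}\label{div}
\sum_\sigma n_\sigma X^\sigma-\sum_D D(\gamma)\,D.
\end{equation}
This defines the linear form $\gamma\mapsto D(\gamma)$, which is the functional $\rho(D)$ of \cite{BP05}.

A simple root $\alpha$ \emph{moves} $D$ if the weight of $s_D$ is not orthogonal to $\alpha$. Let $S^p_X$ be the set of simple roots that move no colour. Let $\A_X$ be the set of colours moved by elements of $\Sigma_X\cap S$.

\subsection{Spherical systems}

Table~\ref{T1} lists the spherical roots of $G$, that is, those of its wonderful varieties of rank one (\cite{A83}). In type $d_3$ the root $\alpha_1$ is the middle vertex of a diagram $\mathsf A_3$.

\begin{table}[ht]
\caption{Spherical roots in simply laced type.}\label{T1}
\begin{tabular}{|l|l|l|c|}
\hline
Type & $\sigma$ & Nodes of $\sigma$ & $(\sigma,\text{node})$\\
\hline\hline
$a_1$ & $\alpha$ & $\alpha$ & $2$\\
$a_1'$ & $2\alpha$ & $\alpha$ & $4$\\
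$a_n$, $n\geq2$ & $\alpha_1+\dots+\alpha_n$ & $\alpha_1,\alpha_n$ & $1$\\
$d_2$ & $\alpha+\alpha'$, with $\alpha\perp\alpha'$ & $\alpha,\alpha'$ & $2$\\
$d_n$, $n\geq3$ & $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ & $\alpha_1$ & $2$\\
\hline
\end{tabular}
\end{table}

\begin{definition}
A \emph{spherical system} $(S^p,\Sigma,\A)$ consists of a subset $S^p\subset S$, a set $\Sigma$ of spherical roots of $G$, and a finite set $\A$ whose elements $D$ carry linear forms $\Z\Sigma\to\Z$. For $\alpha\in\Sigma\cap S$ put $\A(\alpha)=\{D\in\A\colon D(\alpha)=1\}$. The axioms, for all $\sigma\in\Sigma$, are these.
\begin{itemize}
\item[(A1)] $D(\sigma)\leq1$ for $D\in\A$, with equality only if $\sigma\in S$.
\item[(A2)] Each $\A(\alpha)$ has two elements $D,D'$, and $D(\sigma)+D'(\sigma)=(\alpha,\sigma)$.
\item[(A3)] The sets $\A(\alpha)$ cover $\A$.
\item[($\Sigma$1)] If $2\alpha\in\Sigma$ and $\sigma\neq2\alpha$, then $(\alpha,\sigma)$ is even and nonpositive.
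\item[($\Sigma$2)] If $\alpha+\alpha'\in\Sigma$ has type $d_2$, then $(\alpha,\sigma)=(\alpha',\sigma)$.
\item[(S)] $\sigma\perp S^p$, and $\supp\sigma\setminus S^p$ is the set of nodes of $\sigma$ in Table~\ref{T1}.
\end{itemize}
\end{definition}

The set $\Delta$ of \emph{colours} of the system consists of $\A$ and of one element $D_\alpha$ for each $\alpha\in S\setminus(S^p\cup\Sigma)$, where $D_\alpha=D_{\alpha'}$ if $\alpha+\alpha'\in\Sigma$ has type $d_2$. We say that $\alpha$ moves $D_\alpha$, or the elements of $\A(\alpha)$ if $\alpha\in\Sigma$. If $2\alpha\in\Sigma$, put $D_\alpha(\gamma)=\frac12(\alpha,\gamma)$ and $\omega_{D_\alpha}=2\omega_\alpha$. In all other cases put $D_\alpha(\gamma)=(\alpha,\gamma)$, and let $\omega_D$ be the sum of the $\omega_\alpha$ over the $\alpha$ that move $D$. Pairing with the simple roots gives
\begin{equation}\label{weights}
\gamma=\sum_{D\in\Delta}D(\gamma)\,\omega_D\qquad(\gamma\in\Z\Sigma).
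\end{equation}

For a wonderful variety $X$, the triple $(S^p_X,\Sigma_X,\A_X)$ is a spherical system. The colours of $X$ are identified with $\Delta$, compatibly with the linear forms and with the relation ``moves'', and $s_D$ has weight $\omega_D$ (\cite{L97}, \cite{L01}, \cite[\S30]{T11}). We can now state the result.

\begin{theorem}\label{main}
Let $G$ be an adjoint semisimple group whose simple components have type $\mathsf A$, $\mathsf D$ or $\mathsf E$. Every spherical system for $G$ is the system of a wonderful $G$-variety, and this variety is unique up to $G$-isomorphism.
\end{theorem}

For the rest of the paper we fix a spherical system. A \emph{node} is an element of $S\setminus S^p$, and the nodes of $\gamma\in\N\Sigma$ are the nodes in its support. A simple root has positive product with $\sigma\in\Sigma$ exactly when it is a node of $\sigma$. If $\sigma\notin S$ has nodes $\alpha,\alpha'$, possibly equal, then $\sigma\equiv\alpha+\alpha'$ modulo $\Z S^p$, and $\sigma-\alpha$ is a positive root.

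\begin{lemma}\label{nodes}
Distinct roots $\sigma,\tau\in\Sigma$ have distinct sets of nodes. If they share a node, then both have type $a_n$ for some $n\geq2$, and the other node $\beta$ of $\sigma$ satisfies $(\beta,\tau)<0$. The set $\Sigma$ is linearly independent, even modulo $\Q S^p$.
\end{lemma}

\begin{proof}
Since $\Sigma\perp S^p$, a linear relation modulo $\Q S^p$ is a true relation. So roots with the same nodes are proportional, and ($\Sigma$1) excludes the pair $\alpha,2\alpha$.

Let $\alpha$ be a common node, so that $(\alpha,\tau)>0$. Then $\sigma$ is not of type $a_1$ by (A1) and (A2), not of type $a'_1$ by ($\Sigma$1), and not of type $d_2$ by ($\Sigma$2). The same holds for $\tau$. They cannot both have a single node, so we may assume that $\sigma$ has type $a_n$. Its second node $\beta$ is not in $\supp\tau$. Follow the path $\supp\sigma$ from $\alpha$. Its first vertex outside $\supp\tau$ has negative product with $\tau$, so it is not in $S^p$ and must be $\beta$. Hence $(\sigma,\tau)=(\alpha,\tau)+(\beta,\tau)<(\alpha,\tau)$. If $\tau$ had type $d_m$, both sides would equal $2$. So $\tau$ has type $a_m$, and $(\sigma,\tau)\leq0$.

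Roots without a common node also have nonpositive product. Vectors in an open half-space with pairwise nonpositive products are independent.
\end{proof}

We say that $\gamma\in\N\Sigma$ \emph{involves} $\sigma$ if the coefficient of $\sigma$ in $\gamma$ is nonzero. By the lemma, $\gamma$ has at least as many nodes as it involves spherical roots. We write $\gamma'\leq\gamma$ if $\gamma-\gamma'\in\N\Sigma$.

\section{Reduction to rank two}\label{S3}

\subsection{Lemmas on subalgebras}

\subsubsection*{The horospherical subalgebra}

Let $P=P^uL\supset B$ be the parabolic subgroup associated to $S^p$. Put $\fp^u=\Lie P^u$, and let $\fn$ be the opposite nilradical. Set
\[\fc=\Big\{c\in\C^\Delta\colon\sum_D D(\sigma)c_D=0\text{ for all }\sigma\in\Sigma\Big\}.\]
We denote by $\fg,\fp,\fl,\ft$ the direct sums of $\fc$ with the Lie algebras of $G,P,L,T$. Roots are extended by zero on $\fc$.

The formula $\lambda_D(x,c)=\omega_D(x)+c_D$ defines a character of $\fl$, and so of $\fp$. By \eqref{weights}, $\gamma=\sum_D D(\gamma)\lambda_D$ for $\gamma\in\Z\Sigma$. The $\lambda_D$ are linearly independent. Indeed, restriction to $\fc$ shows that the coefficients of a relation are $D(\gamma)$ for some $\gamma\in\C\Sigma$, and then $\gamma=0$.

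Choose $z_D$ in the centre of $\fl$ with $\lambda_D(z_D)=1$ and $\lambda_E(z_D)=0$ for $E\neq D$. Then $\gamma(z_D)=D(\gamma)$ for $\gamma\in\Z\Sigma$. Put
\[\fk=\fl\cap\bigcap_D\ker\lambda_D,\qquad \fa=\bigoplus_D\C z_D,\qquad \fh_0=\fk\oplus\fn,\qquad \fm=\fa\oplus\fp^u.\]
Thus $\fg=\fh_0\oplus\fm$, $\fk\supset[\fl,\fl]$ and $\dim\fk=\dim L-|\Sigma|$. If $\A(\alpha)=\{D,D'\}$, then $\alpha^\vee\equiv z_D+z_{D'}$ modulo $\fk$.

\subsubsection*{Deformations}

Let $\Psi$ be the space of $\fk$-equivariant linear maps $\psi\colon\fn\to\fm$. Write $\hat\xi=\xi+\psi(\xi)$ and $\fh_\psi=\fk\oplus\{\hat\xi\colon\xi\in\fn\}$. The $\fh_\psi$ are exactly the $\fk$-stable complements of $\fm$ that contain $\fk$. Let $q_\psi$ be the projection onto $\fm$ along $\fh_\psi$, and put
\[\Omega(\xi,\eta)=q_\psi[\hat\xi,\hat\eta]\qquad(\xi,\eta\in\fn).\]
Then $\fh_\psi$ is a subalgebra if and only if $\Omega=0$. In that case we call $\psi$ a \emph{solution}.

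Let $\psi_\gamma$ and $\Omega_\gamma$ be the components that raise $T$-weights by $\gamma$. They vanish unless $\gamma\in\N S\setminus\{0\}$. We say that $\psi$ is \emph{supported} in a set if $\psi_\gamma=0$ for $\gamma$ outside it.

Identify $\fm$ with the $\fn$-module $\fg/\fh_0$. The $\fk$-equivariant cochains $\bigwedge^i\fn\to\fm$ that raise weights by $\gamma$ form a subcomplex of the Chevalley--Eilenberg complex. We denote its cohomology by $H^i_\gamma$. For $\gamma\in\N\Sigma$ it is the part of $H^i(\fn,\fg/\fh_0)$ on which $\fl$ acts by the character $\gamma$. An equivariant $1$-cocycle is determined by its values on the $f_\alpha$ with $\alpha$ a node, because the $\fk$-modules generated by these vectors generate $\fn$.

Let $\psi$ be supported in $\N\Sigma$, and put $\psi_{<\gamma}=\sum_{\gamma'<\gamma}\psi_{\gamma'}$. Expanding the definition of $\Omega$ gives
\begin{equation}\label{MC}
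\Omega_\gamma(\psi)=d\psi_\gamma+\Omega_\gamma(\psi_{<\gamma}).
\end{equation}
If $\Omega_{\gamma'}=0$ for all $\gamma'<\gamma$, then $\Omega_\gamma$ is a cocycle. To see this, apply $q_\psi$ to the Jacobi identity for $\hat\xi,\hat\eta,\hat\zeta$ and take the component of weight $\gamma$.

\subsubsection*{Normal forms}

Let $N$ be the centralizer of $\fk$ in $P^u$. The group $TN$ preserves $\fk$ and $\fm$, so it acts on $\Psi$ by conjugating $\fh_\psi$. An element $t\in T$ multiplies $\psi_\gamma$ by $\gamma(t)$.

Put $\lambda=\sum_{D\in\Delta}\lambda_D$, and $\lambda^D=\lambda-\lambda_D$ for $D\in\A$. Let $\mu$ be one of these characters. By (A2), $\mu(\alpha^\vee)>0$ for every node $\alpha$. We call $\psi$ \emph{$\mu$-normal} if $\mu\circ\psi=0$.

\begin{lemma}\label{normal}
For each $\psi\in\Psi$ there is a unique $u\in N$ such that $\psi^\mu=u\psi$ is $\mu$-normal. If $\psi$ is supported in $\N\Sigma'$, with $\Sigma'\subset\Sigma$, then so is $\psi^\mu$, and:
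\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $\psi^\mu_\gamma$ depends only on $\psi_{\leq\gamma}$, and $\psi^\mu_\gamma-\psi_\gamma$ is a coboundary plus a term depending only on $\psi_{<\gamma}$;
\item if $\Omega(\psi)$ vanishes in all weights $\leq\gamma$, so does $\Omega(\psi^\mu)$.
\end{enumerate}
Each class in $H^1_\gamma$, $\gamma\in\N\Sigma\setminus\{0\}$, has a unique $\mu$-normal representative.
\end{lemma}

\begin{proof}
The form $\mu\circ\psi_\delta$ on $\fn$ is $\fk$-invariant. So it vanishes unless $\delta$ is a root with $e_\delta\in\Lie N$, and then it is determined by its value on $f_\delta$. These $e_\delta$ span the $0$-cochains of nonzero weight, and $\mu(de_\delta(f_\delta))=-\mu(\delta^\vee)\neq0$. This gives the last assertion.

The element $\exp(ce_\delta)$ subtracts $c\,de_\delta$ from $\psi_\delta$ and changes only components of greater height besides. Hence we can remove the forms $\mu\circ\psi_\delta$ in order of increasing height. For $u\neq1$, a term of least height in $\log u$ shows that $\mu\circ(u\psi)\neq\mu\circ\psi$, which gives uniqueness.

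If $\psi$ is supported in $\N\Sigma'$, only roots $\delta\in\N\Sigma'$ are used. The remaining claims follow by homogeneity. For (ii), note that $\Omega(u\psi)$ is obtained from $\Omega(\psi)$ by composing with operators equal to the identity plus terms that raise weights by nonzero elements of $\N\Sigma'$.
\end{proof}

\subsubsection*{Regularity along a colour}

For $D\in\A$ and $\gamma\in\N\Sigma$, define an $\fn$-submodule of $\fm$ by
\[\fm^D_\gamma=\begin{cases}\fm&\text{if }D(\gamma)\leq0,\\ \C z_D&\text{if }D(\gamma)=1,\\ 0&\text{if }D(\gamma)\geq2.\end{cases}\]
In the last two cases the module is trivial. We call $\psi$ \emph{$D$-regular} if it is supported in $\N\Sigma$ and every $\psi_\gamma$ takes values in $\fm^D_\gamma$. We shall see in Section~\ref{SS33} that this expresses a bound on poles along the divisor $D$.

\begin{lemma}\label{regular}
Let $D\in\A$.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
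\item If $\psi$ is $D$-regular, then every $\Omega_\gamma$ takes values in $\fm^D_\gamma$.
\item If $\psi$ is $D$-regular, so is its $\lambda^D$-normal form.
\item A solution supported in $\N\Sigma$ is $D$-regular as soon as $\psi_\gamma(f_\alpha)\in\fm^D_\gamma$ for all $\gamma$ and all nodes $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\C$, let $\fg(k)$ be the $k$-eigenspace of $\ad z_D$, and put $\fg_{\leq k}=\bigoplus_{j\in\N}\fg(k-j)$. Set $\cF_k=\fg_{\leq k}$ for $k\neq-1$, and $\cF_{-1}=\fg_{\leq-1}+\C z_D$. The component $\psi_\gamma$ raises eigenvalues by $D(\gamma)$. Hence a map $\psi$ supported in $\N\Sigma$ is $D$-regular if and only if $q_\psi$ preserves every $\cF_k$.

(i) Let $\xi\in\fn\cap\fg(k)$ and $\eta\in\fn\cap\fg(l)$. Write $\hat\xi=\xi'+az_D$ and $\hat\eta=\eta'+bz_D$, where $\xi'\in\fg_{\leq k}$, $\eta'\in\fg_{\leq l}$, $a=0$ unless $k=-1$, and $b=0$ unless $l=-1$. Modulo $\fg_{\leq k+l}$ we have
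\[[\hat\xi,\hat\eta]\equiv al\,\eta'-bk\,\xi'=al\,\hat\eta-bk\,\hat\xi .\]
The last equality holds because $ab\neq0$ forces $k=l$. Applying $q_\psi$ gives $\Omega(\xi,\eta)\in\cF_{k+l}$, which is the claim.

(ii) Since $\lambda^D(z_D)=0$, the form $\lambda^D\circ\psi_\delta$ can be nonzero only if $D(\delta)\leq0$. For such $\delta$ the element $u=\exp(ce_\delta)$ preserves every $\cF_k$, and $q_{u\psi}=uq_\psi u^{-1}$. So each step of the normalization preserves $D$-regularity.

(iii) By induction, assume that $\psi_{<\gamma}$ is $D$-regular. By (i) and \eqref{MC}, $\psi_\gamma$ induces a cocycle with values in $\fm/\fm^D_\gamma$. It vanishes on the $f_\alpha$, so it is zero.
\end{proof}

\subsubsection*{Cohomology}

For an element $w$ of the Weyl group, let $r_w$ be the sum of the positive roots made negative by $w^{-1}$. Let $\supp w$ be the set of simple roots whose reflections occur in $w$. Thus $\supp r_w=\supp w$.

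Kostant's theorem (\cite{Ko61}) implies the following. If $V$ is the simple $G$-module of highest weight $\theta$, then $H_i(\fn,V)$ is a direct sum of simple $L$-modules with highest weights $w\theta-r_w$, for certain $w$ of length $i$.

\begin{lemma}\label{cohom}
Let $\gamma\in\N\Sigma\setminus\{0\}$.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item If $\gamma$ involves at least three spherical roots, then $H^1_\gamma=0$, and the character $\gamma$ of $\fl$ does not occur in $H^2(\fn,\C)$.
\item Suppose that $D(\gamma)\leq0$ for all $D\in\A$. If $\gamma\notin\Sigma$, then $H^1_\gamma=0$. If $\gamma$ involves at least three spherical roots, then $H^2_\gamma=0$.
\item If $\sigma\in\Sigma\setminus S$, then $\dim H^1_\sigma\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the exact sequence
\[H^i(\fn,\fg)\to H^i(\fn,\fg/\fh_0)\to H^{i+1}(\fn,\fh_0).\]
Filter $\fh_0$ with subquotients that are simple $\fl$-modules with trivial $\fn$-action. By Kostant's theorem, $H^i_\gamma\neq0$ implies one of the following:
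\begin{itemize}
\item[(a)] $\gamma=r_w+\eta$, where $w$ has length $i+1$ and $\eta$ is a weight of $\fh_0$;
\item[(b)] $\gamma=r_w-w\theta$, where $w$ has length $i$ and $\theta$ is zero or the highest root of a simple component.
\end{itemize}
In case (a), either $\eta\in-\N S$ or $\eta$ is a root of $L$. So at each node the coefficient of $\gamma$ is at most that of $r_w$. In case (b), $\gamma\equiv-\theta$ modulo the span of $\supp w$. As $\gamma\in\N S$, both $\theta$ and $\gamma$ are supported in $\supp w$. In either case the nodes of $\gamma$ lie in $\supp w$.

(i) Here $\gamma$ has at least three nodes, whereas $w$ has length at most $2$. A character of $\fl$ in $H^2(\fn,\C)$ is of the form $r_w$ with $w$ of length $2$, so the same argument applies.

(ii) We make two observations.

\emph{First: if $\gamma$ involves a simple root, then it involves a root of type $a_n$ or $d_n$ with $n\geq2$.} Let $\gamma'$ be the sum of the terms of $\gamma$ that belong to $\Sigma\cap S$. By (A2), $(\gamma',\gamma)\leq0<(\gamma',\gamma')$. So $\gamma$ involves some $\alpha\in S$ and some $\sigma\notin S$ with $(\alpha,\sigma)<0$. By ($\Sigma$1), $\sigma$ is not of type $a_1'$.

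\emph{Second: in case (a), if $\supp w$ consists of nodes, then $\gamma$ involves no root of type $d_n$ with $n\geq3$.} Suppose that $\sigma$ is such a root, with node $\beta$. Then $\supp\gamma$ meets $S^p$, so $\eta$ is a root of $L$. Thus $\eta$ and $r_w$ are the parts of $\gamma$ supported on $S^p$ and on the nodes. Distinct simple roots have nonpositive product, and $(\eta,\gamma)=0$. This gives the contradiction
\[2=(\eta,\eta)=-(\eta,r_w)\geq-(\sigma-2\beta,2\beta)=4.\]

Suppose now that $H^1_\gamma\neq0$ and $\gamma\notin\Sigma$. In case (b), $\gamma$ is $\alpha$ or $2\alpha$ for a simple root $\alpha$. Then $\gamma=2\alpha$ with $\alpha\in\Sigma$, against the first observation. In case (a), $r_w$ is $\beta+\beta'$ or $2\beta+\beta'$, so the coefficients of $\gamma$ at the nodes add up to at most $3$. A nonsimple spherical root contributes $2$ to this sum. Hence $\gamma$ involves a simple root $\alpha$, and $\gamma=\alpha+\sigma$ with $\sigma$ as in the first observation. The sum is then $3$, so $\beta$ and $\beta'$ are nodes. Since $\gamma$ has at most two nodes and $\alpha$ is not a node of $\sigma$, the root $\sigma$ has a single node. This contradicts the second observation.

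Suppose next that $H^2_\gamma\neq0$ and that $\gamma$ involves at least three roots. Then we are in case (a), $w$ is a product of the reflections at three distinct nodes, and $\gamma$ involves exactly three roots. At one of these nodes, say $\alpha$, the coefficient of $r_w$ is $1$, and so is that of $\gamma$. By Lemma~\ref{nodes}, either each of the three roots has one node or each has two. In the latter case every node would lie on two of the roots, which is false for $\alpha$. So each has one node, and $\alpha$ itself is one of them. The two observations now contradict each other.

(iii) A cocycle of weight $\sigma$ vanishes on $f_\alpha$ unless $\sigma-\alpha$ is a root. This forces $(\sigma,\alpha)=(\sigma,\sigma)/2$, so $\alpha$ is a node of $\sigma$. The claim follows if $\sigma$ has one node. In type $a_n$ there are two values and the nonzero coboundary $de_\sigma$. In type $d_2$ the values are $xe_{\alpha'}$ on $f_\alpha$ and $ye_\alpha$ on $f_{\alpha'}$, and the relation $[f_\alpha,f_{\alpha'}]=0$ gives $x=y$.
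\end{proof}

\subsection{Admissible solutions}

\begin{definition}
A solution supported in $\N\Sigma$ is \emph{admissible} if it is $\lambda$-normal and, for each $D\in\A$, its $\lambda^D$-normal form is $D$-regular.
\end{definition}

The conditions in weight $\gamma$ depend only on $\psi_{\leq\gamma}$. So for $\Sigma'\subset\Sigma$, the part of an admissible solution supported in $\N\Sigma'$ is again admissible.

\begin{proposition}\label{unique}
An admissible solution $\psi$ is determined by its components $\psi_\sigma$, $\sigma\in\Sigma$. Each $\psi_\sigma$ lies in a space of dimension at most one which does not depend on $\psi$.
\end{proposition}

\begin{proof}
Each $\psi_\sigma$ is a $\lambda$-normal cocycle, so it is determined by its class. If $\sigma\notin S$, apply Lemma~\ref{cohom}(iii). If $\sigma=\alpha\in S$ and $D\in\A(\alpha)$, the class is represented by a cocycle with values in $\C z_D$, which is determined by its value on $f_\alpha$.

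Let $\psi,\psi'$ be admissible with $\psi_{<\gamma}=\psi'_{<\gamma}$, where $\gamma\notin\Sigma$. Then $\psi_\gamma-\psi'_\gamma$ is a $\lambda$-normal cocycle, and it suffices to show that its class is zero. If $D(\gamma)\leq0$ for all $D\in\A$, this is Lemma~\ref{cohom}(ii). If $D(\gamma)>0$ for some $D\in\A$, pass to the $\lambda^D$-normal forms. By Lemma~\ref{normal}(i), the class is represented by a cocycle with values in $\C z_D$. This cocycle vanishes on every $f_\alpha$, because $\gamma$ is not a simple root.
\end{proof}

The next statement is proved in Section~\ref{S4}.

\begin{proposition}\label{ranktwo}
If $\Sigma'\subset\Sigma$ has at most two elements, there is an admissible solution supported in $\N\Sigma'$ with $\psi_\sigma\neq0$ for all $\sigma\in\Sigma'$.
\end{proposition}

\begin{proposition}\label{exists}
There is an admissible solution with $\psi_\sigma\neq0$ for all $\sigma\in\Sigma$.
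\end{proposition}

\begin{proof}
Using the action of $T$, rescale the solutions of Proposition~\ref{ranktwo} so that $\psi_\sigma$ does not depend on $\Sigma'$. By Proposition~\ref{unique}, they then agree wherever their supports overlap. This defines $\psi_\gamma$ for every $\gamma$ involving at most two roots.

Let $\gamma$ involve at least three roots. Suppose that $\psi_{<\gamma}$ has been defined and satisfies all the conditions in weights $<\gamma$. Since $H^1_\gamma=0$, equation \eqref{MC} shows that at most one $\lambda$-normal $\psi_\gamma$ gives $\Omega_\gamma=0$.

If $D(\gamma)\leq0$ for all $D\in\A$, such a $\psi_\gamma$ exists because $H^2_\gamma=0$. The regularity conditions in weight $\gamma$ are empty.

Otherwise take any $D\in\A$ with $D(\gamma)>0$. Let $\chi$ be the part in weights $<\gamma$ of the $\lambda^D$-normal form of $\psi_{<\gamma}$. It is $D$-regular, and $\Omega(\chi)$ vanishes in weights $<\gamma$. By Lemma~\ref{regular}(i), $\Omega_\gamma(\chi)$ is a cocycle with values in the trivial module $\fm^D_\gamma$. By Lemma~\ref{cohom}(i), it equals $-d\chi_\gamma$ for a cochain $\chi_\gamma$ with values in $\fm^D_\gamma$.

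Now $\chi+\chi_\gamma$ is $D$-regular and $\lambda^D$-normal, and its $\Omega$ vanishes in weights $\leq\gamma$. Its $\lambda$-normal form agrees with $\psi$ in weights $<\gamma$. So it provides the required $\psi_\gamma$, and shows that the regularity condition for $D$ holds in weight $\gamma$. As $\psi_\gamma$ is unique, it does not depend on $D$. Hence it satisfies the conditions for all $D$ at once.

Only finitely many weights carry nonzero cochains, so this induction defines an element of $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{SS33}

\subsubsection*{Uniqueness}

Let $X$ be a wonderful variety with the given system. Let $c\in\fc$ act on the fibres of $\cO(D)$ by the scalar $c_D$. Then $\fg$ acts on $\cO(D)$, and $s_D$ has weight $\lambda_D$.

For $x$ in the open $G$-orbit, let $\fh_x$ consist of the elements of $\Lie G_x\oplus\fc$ that act trivially on all the fibres $\cO(D)_x$. By \eqref{div}, the bundle $\bigotimes_D\cO(D)^{D(\sigma)}\cong\cO(X^\sigma)$ has an invariant section which is nonzero at $x$. So the scalars by which an element of $\Lie G_x$ acts on the fibres form a vector in $\fc$. Hence $\fh_x$ projects isomorphically onto $\Lie G_x$. Also $\fh_{gx}=g\fh_x$.

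\emph{First step: $X$ defines an admissible solution.} Let $\mu$ be $\lambda$ or some $\lambda^D$, and let $s$ be the corresponding product of the $s_E$. The stabilizer of $\C s$ is $P$. Let $Z^\mu\cong X_s/P^u$ be the slice of Theorem~\ref{LST}. It meets the open $P$-orbit in a single $T$-orbit. Take $x$ in this $T$-orbit. Then $P_x$ is the common kernel in $L$ of the spherical roots.

Since $s_E(x)\neq0$, every $\lambda_E$ vanishes on $\fh_x\cap\fp$. So $\fh_x\cap\fp=\fk$, by dimension. Moreover $\fh_x+\fp=\fg$, because $Px$ is open. Therefore $\fh_x=\fh_{\psi^x}$ for a solution $\psi^x$. Applying $\hat\xi$ to $s_E$ gives
\begin{equation}\label{log}
\lambda_E(\psi^x\xi)=-\frac{(\xi s_E)(x)}{s_E(x)}\qquad(\xi\in\fn,\ E\in\Delta).
\end{equation}
By the definition of the slice, $\psi^x$ is $\mu$-normal.

We have $\psi^{tx}_\gamma=\gamma(t)\psi^x_\gamma$. So, as a function of $x$, each matrix coefficient of $\psi^x_\gamma$ is the restriction of a $B$-eigenfunction on $X$ of weight $-\gamma$, or is zero. We bound its poles. Along $Z^\mu$ we have $TX=\fp^u\oplus TZ^\mu$. The $\fp^u$-component of $\psi^x\xi$ is minus the $\fp^u$-component of the vector field of $\xi$, so it is regular on $Z^\mu$. By \eqref{log}, the coefficient of $z_E$ is regular on $Z^\mu$ except for a pole of order at most one along $E$.

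The set $X_s$ meets every $X^\sigma$, and it meets $D$ if $\mu=\lambda^D$. By \eqref{div}, $\psi^x$ is therefore supported in $\N\Sigma$, and it is $D$-regular if $\mu=\lambda^D$.

Now take $x\in Z^\lambda$ in the open orbit, and $D\in\A$. Choose $u\in P^u$ with $ux\in Z^{\lambda^D}$. Intersecting $\fh_{ux}=u\fh_x$ with $\fp$ gives $u\fk=\fk$. As $u$ acts trivially on $\fp/\fp^u$, it lies in $N$. Thus $\psi^{ux}$ is the $\lambda^D$-normal form of $\psi^x$, and $\psi=\psi^x$ is admissible.

\emph{Second step: $\psi_\sigma\neq0$ for all $\sigma\in\Sigma$.} Suppose that $\psi_\sigma=0$. By Proposition~\ref{unique}, the part of $\psi$ supported in $\N\sigma$ is zero. The map $y\mapsto\psi^y$ extends polynomially to $Z^\lambda=\C^\Sigma$, and it then vanishes on the $\sigma$-axis. By continuity, $\fn$ fixes this axis pointwise, and so does $(L,L)$. The origin and the point at infinity of the axis are then two points fixed by $B^-$, which is impossible.

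\emph{Third step: $G_x$ is the stabilizer $H$ of $\fh_x$ in $G$.} Clearly $G_x\subset H$. Let $utl\in H\cap P$, with $u\in P^u$, $t\in T$ and $l\in(L,L)$. The element $l$ fixes $x$. As before, $u\in N$. Both $t\psi$ and $ut\psi=\psi$ are $\lambda$-normal, so $u=1$. By the second step, $\sigma(t)=1$ for all $\sigma\in\Sigma$, so $t$ fixes $x$. Hence $G/G_x\to G/H$ is injective on the open set $Px$, and $G_x=H$.

Let $X'$ be another wonderful variety with the same system, with a point $x'$ chosen in the same way. By Proposition~\ref{unique} and the second step, we can move $x'$ by $T$ so that $\psi^{x'}=\psi^x$. By the third step, $G_{x'}=G_x$. Thus $X$ and $X'$ have isomorphic open orbits, and $X\cong X'$.

\subsubsection*{Existence}

Take $\psi$ as in Proposition~\ref{exists}, and put $\fh=\fh_\psi$. For $D\in\Delta$, let $V_D$ be the simple $\fg$-module of highest weight $\lambda_D$, with highest weight vector $v_D$.

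\emph{First step: there is an $\fh$-invariant $\varphi_D\in V_D^*$ with $\varphi_D(v_D)=1$, and it vanishes in weight $\lambda_D-\gamma$ unless $\gamma\in\N\Sigma$.} Let $M=U(\fg)\otimes_{U(\fp)}\C v$ be induced from the character $\lambda_D$. Since $\fh+\fp=\fg$ and $\fh\cap\fp=\fk$, we have $M\cong U(\fh)\otimes_{U(\fk)}\C$ as $\fh$-modules. So $M$ has a unique $\fh$-invariant linear form $\varphi$ with $\varphi(v)=1$. The identity $\varphi(\xi m)=-\varphi(\psi(\xi)m)$, for $\xi\in\fn$, gives the claim on weights by induction on the height of $\gamma$.

The kernel of $M\to V_D$ is generated by the $B$-eigenvectors $w_\alpha=f_\alpha^{n+1}v$, where $\alpha$ is a node and $n=(\omega_D,\alpha)$. The submodule generated by $w_\alpha$ is $U(\fh)W$, where $W=U(\fl)w_\alpha$ is a finite-dimensional simple $\fl$-module. Being $\fk$-invariant, $\varphi$ vanishes on $W$ unless $W=\C w_\alpha$. So it suffices to show that $\varphi(w_\alpha)=0$.

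This is clear unless $(n+1)\alpha\in\N\Sigma$. If $2\alpha\in\Sigma$ then $n$ is even, so the only case to consider is $\alpha\in\Sigma$. Choose $E\in\A(\alpha)$. Since $N$ fixes $v$ and $w_\alpha$, we may assume that $\psi$ is $E$-regular. Then $\psi(f_\alpha)$ is $cz_E$ plus a combination of vectors $e_\delta$ with $\delta\neq\alpha$, and these annihilate $f_\alpha^kv$. Hence
\[\varphi(f_\alpha^{k+1}v)=c\,\big(k-\lambda_D(z_E)\big)\,\varphi(f_\alpha^kv).\]
As $\lambda_D(z_E)$ is an integer between $0$ and $n$, we get $\varphi(w_\alpha)=0$.

\emph{Second step: the variety.} Write $\varphi_D=\sum_{\gamma\in\N\Sigma}\varphi_{D,\gamma}$, where $\varphi_{D,\gamma}$ has weight $\gamma-\lambda_D$. For $t\in\C^\Sigma$, let $t^\gamma$ be the monomial with exponent $\gamma$, and put
\[\psi^t=\sum_\gamma t^\gamma\psi_\gamma,\qquad\varphi^t_D=\sum_\gamma t^\gamma\varphi_{D,\gamma},\qquad x_t=\big([\varphi^t_D]\big)_D\in\prod_{D\in\Delta}\mathbb P(V_D^*).\]
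By homogeneity, $\fh_{\psi^t}$ annihilates $\varphi^t_D$. It follows that $Px_t$ is open in $Gx_t$. The group $(L,L)$ fixes $x_t$, and $T$ acts on the parameter $t$ with weights $\Sigma$. Put $x=x_{(1,\dots,1)}$ and $X=\overline{Gx}$. The centre of the simply connected cover acts trivially on $X$.

For each $\sigma\in\Sigma$ some $\varphi_{D,\sigma}$ is nonzero. Otherwise $\psi_\sigma(\fn)$ would annihilate all the lowest weight vectors $\varphi_{D,0}$. Their common annihilator is $\fh_0$, so $\psi_\sigma$ would be zero. Hence $t\mapsto x_t$ is a closed embedding of $\C^\Sigma$ into $X_s$, where $s=\prod_Dv_D$ and $v_D$ is regarded as a section of the line bundle $\cO_D(1)$ pulled back from $\mathbb P(V_D^*)$.

For $\xi\in\fn$ we have $\sum_D\varphi^t_D(\xi v_D)=-\lambda(\psi^t\xi)=0$. So the image of $\C^\Sigma$ lies in the slice of $s$. This slice is irreducible, and its dimension is $\dim Px-\dim P^u=|\Sigma|$. Therefore
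\[X_s\cong P^u\times\C^\Sigma.\]

The only $B^-$-fixed point of $\prod_D\mathbb P(V^*_D)$ is $x_0$. So every closed $G$-orbit meets $X_s$, and $X=GX_s$ is smooth. The $P$-orbits in $X_s$ correspond to the $T$-orbits in $\C^\Sigma$, and each is open in its $G$-orbit. Hence each $G$-orbit meets $X_s$ in exactly one $P$-orbit. It follows that the closures of the divisors $\{t_\sigma=0\}$ are $G$-stable and make $X$ wonderful, with $\Sigma_X=\Sigma$.

\emph{Third step: the colours.} The colours of $X$ are the components of $X\setminus X_s$. Write $\operatorname{div}v_D=\sum_Em_{DE}E$, where $E$ runs over them. The weight of $v_D$ is $\omega_D$, so $S^p_X=S^p$.

The projection of $\fh$ to $\Lie G$ is injective, and its image is $\Lie G_x$ by dimension. An element $(\xi,c)\in\fh$ satisfies $\xi\varphi_D=c_D\varphi_D$. By the definition of $\fc$, the algebra $\Lie G_x$ thus acts trivially on the fibre at $x$ of $\bigotimes_D\cO_D(1)^{D(\sigma)}$, for each $\sigma\in\Sigma$. So some power of this bundle has a nowhere vanishing invariant section on $Gx$. Dividing the same power of $\prod_Dv_D^{D(\sigma)}$ by this section gives a $B$-eigenfunction, and \eqref{div} yields
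\begin{equation}\label{values}
E(\sigma)=\sum_{D\in\Delta}m_{DE}\,D(\sigma).
\end{equation}

Let $\alpha\in\Sigma\cap S$. It moves two colours of $X$, and each of them occurs in some $\operatorname{div}v_D$. On the other hand, $(\omega_D,\alpha)$ is $1$ for the two elements of $\A(\alpha)$ and $0$ for all other $D$. So each of the two colours occurs in exactly one $\operatorname{div}v_D$, with multiplicity one, and this matches them bijectively with $\A(\alpha)$.

We obtain a surjection $\A_X\to\A$, which preserves the linear forms by \eqref{values}. Suppose that $E$ and $E'$ have the same image, and that $\alpha\in\Sigma\cap S$ moves $E$. Then $E'(\alpha)=E(\alpha)=1$, so $\alpha$ moves $E'$ too, and $E=E'$. Thus $X$ has the given spherical system. \qed

\section{The proof of the rank two cases}\label{S4}

It remains to prove Proposition~\ref{ranktwo}. We write $\Sigma'=\{\sigma,\tau\}$. If $\Sigma'=\{\sigma\}$, the choices below are arbitrary and everything concerning $\tau$ is to be omitted. If $\Sigma'$ is empty, take $\psi=0$.

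\subsection{Generators}

We declare some nodes of $\sigma$ \emph{active}, and attach to each active node $\alpha$ an element $x_\alpha\in\fm$ of weight $\sigma-\alpha$.
\begin{itemize}
\item[-] If $\sigma=\alpha$ is simple, then $\alpha$ is active and $x_\alpha=z_D$, where $D\in\A(\alpha)$ is chosen with $D(\tau)$ maximal.
\item[-] If $\sigma$ has type $a_n$ with $n\geq2$, one node $\alpha$ is active, chosen with $(\alpha,\tau)$ minimal, and $x_\alpha=e_{\sigma-\alpha}$.
\item[-] In the other types every node $\alpha$ is active, and $x_\alpha=e_{\sigma-\alpha}$.
\end{itemize}
We do the same with $\sigma$ and $\tau$ exchanged. By Lemma~\ref{nodes}, an active node of one root is not in the support of the other. Put $x_\beta=0$ for the remaining $\beta\in S$, and
\[F_\beta=f_\beta+x_\beta\qquad(\beta\in S).\]

Let $\alpha$ be active for $\sigma\notin S$, and let $\alpha'$ be the other node of $\sigma$, or $\alpha$ if there is only one. Then $(\sigma,\tau)=(\alpha,\tau)+(\alpha',\tau)$. By our choice and ($\Sigma$2),
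\begin{equation}\label{obtuse}
(\sigma,\tau)\geq2(\alpha,\tau).
\end{equation}
If moreover $\sigma\neq2\alpha$, then $(\sigma-\alpha,\alpha)\leq0$, so
\begin{equation}\label{commute}
[f_\alpha,x_\alpha]=0.
\end{equation}

Let $\fb_0\subset\fk$ be spanned by $\fk\cap\ft$ and the $e_\delta$ with $\delta$ a positive root of $L$. Let $\fs_j$ be spanned by $\fb_0$ and the Lie monomials of length at most $j$ in the $F_\beta$.

\begin{lemma}\label{serre}
Suppose that for all distinct $\alpha,\beta\in S$,
\begin{equation}\label{rel}
(\ad F_\alpha)^{1-(\alpha,\beta)}F_\beta\in\fs_{1-(\alpha,\beta)}.
\end{equation}
Then there is a solution $\psi$ supported in $\N\Sigma'$ with $\psi(f_\alpha)=x_\alpha$ for all nodes $\alpha$.
\end{lemma}

\begin{proof}
Each $F_\beta$ is an eigenvector of $\fk\cap\ft$, since $\Sigma$ vanishes on $\fk$. For $\varepsilon\in S^p$ we have $(\sigma-\alpha,\varepsilon)\geq0$ whenever $\alpha$ is a node of $\sigma$, and likewise for $\tau$. So $e_\varepsilon$ commutes with every $x_\beta$, and $[e_\varepsilon,F_\beta]\in\fk\cap\ft$. Hence $\fs=\bigcup_j\fs_j$ is a filtered Lie algebra containing $\fk$.

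By \eqref{rel} and Serre's theorem, $\bigoplus_{j\geq1}\fs_j/\fs_{j-1}$ is a quotient of the Lie algebra generated by the $f_\beta$. Thus $\dim\fs\leq\dim\fh_0$.

A root vector $\xi\in\fn$ is a Lie polynomial in the $f_\beta$. The same polynomial in the $F_\beta$ equals $\xi$ plus terms whose weights are raised by nonzero elements of $\N\Sigma'$. By induction on the height of $\xi$, we can remove those terms that lie in $\fh_0$. So $\fs$ contains the graph of a map $\psi\colon\fn\to\fm$ supported in $\N\Sigma'$, and $\fs=\fh_\psi$ by dimension. Finally, $\psi(f_\alpha)=x_\alpha$ because $F_\alpha\in\fs$.
\end{proof}

\subsection{The relations}

We check \eqref{rel} for each pair $\{\alpha,\beta\}$, in both orders. If neither is active, these are the Serre relations. So let $\alpha$ be active for $\sigma$, and put $\delta=\sigma-\alpha$. We often use that $(\ad e_\delta)^2$ annihilates every root vector other than $f_\delta$.

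\subsubsection*{One active node}

Here $F_\beta=f_\beta$.

\textbf{$\sigma$ simple.} The operator $\ad F_\alpha$ preserves the span of $f_\beta$ and $[f_\alpha,f_\beta]$, which has dimension $1-(\alpha,\beta)$. Also $(\ad f_\beta)^2F_\alpha=0$. Both relations follow.

\textbf{$\sigma$ not simple, $\alpha\perp\beta$.} We have $[F_\alpha,f_\beta]=[e_\delta,f_\beta]$. This vanishes unless $(\sigma,\beta)>0$. In that case $\sigma$ has type $a_n$ with $n\geq3$, the root $\beta$ is its other node, and $\delta-\beta$ is a positive root of $L$.

\textbf{$\sigma$ not simple, $\alpha$ adjacent to $\beta$.} There are four cases.
\begin{itemize}
\item[-] $\sigma=2\alpha$. The square of $f_\alpha+e_\alpha$ is the identity on the two-dimensional simple $\mathfrak{sl}_2$-module. So $(\ad F_\alpha)^2f_\beta=f_\beta$. Also $(\ad f_\beta)^2F_\alpha=0$.
\item[-] $\sigma=\alpha+\beta$. Then $F_\alpha=f_\alpha+e_\beta$, and a direct computation gives $(\ad F_\alpha)^2f_\beta=-2F_\alpha$ and $(\ad f_\beta)^2F_\alpha=-2f_\beta$.
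\item[-] $\sigma\neq2\alpha$ and $(\sigma,\beta)<0$. Then $e_\delta$ commutes with $f_\beta$, and with $f_\alpha$ by \eqref{commute}. Hence
\begin{equation}\label{zero}
(\ad F_\alpha)^2f_\beta=(\ad f_\beta)^2F_\alpha=0.
\end{equation}
\item[-] $(\sigma,\beta)=0$. Then $\beta\in\supp\sigma\cap S^p$. We get $(\ad f_\beta)^2F_\alpha=0$ and, by \eqref{commute}, $(\ad F_\alpha)^2f_\beta=2[f_\alpha,[e_\delta,f_\beta]]$. This vector has weight $\sigma-2\alpha-\beta$. In type $a_n$ the weight has coefficients of both signs, so the vector is zero. In type $d_n$ the weight lies in $\N S^p\setminus\{0\}$, so the vector lies in $\fb_0$.
\end{itemize}

\subsubsection*{Two active nodes of the same root}

Here $\sigma=\alpha+\beta$ has type $d_2$, and $[F_\alpha,F_\beta]=\beta^\vee-\alpha^\vee$. This lies in $\fk\cap\ft$, since $\alpha$ and $\beta$ move the same colour.

\subsubsection*{Active nodes of different roots}

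Let $\beta$ be active for $\tau$, and put $\delta'=\tau-\beta$. Recall that $\alpha\notin\supp\tau$ and $\beta\notin\supp\sigma$.

\textbf{Both roots simple.} Let $x_\alpha=z_D$ and $x_\beta=z_E$. If $\A(\alpha)$ and $\A(\beta)$ meet, then $D=E$ is their common element, and $[F_\alpha,F_\beta]=[f_\alpha,f_\beta]+F_\alpha-F_\beta$. Otherwise $D(\beta)=E(\alpha)=0$, by (A1), (A2) and maximality, and $[F_\alpha,F_\beta]=[f_\alpha,f_\beta]$. In both cases $[f_\alpha,f_\beta]$ is zero or an eigenvector of $\ad F_\alpha$ and of $\ad F_\beta$. This gives \eqref{rel}.

\textbf{$\sigma$ simple, $\tau$ not simple.} Let $x_\alpha=z_D$, $p=D(\tau)$ and $b=\beta(z_D)$. The two elements of $\A(\alpha)$ are nonpositive on $\tau$. Their values add up to $(\alpha,\tau)=(\alpha,\beta)+(\alpha,\beta')\geq-2$, where $\beta,\beta'$ are the nodes of $\tau$. So $p\in\{0,-1\}$, and $p=0$ if $\alpha\perp\beta$. The operator $J=\ad F_\alpha+b$ satisfies
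\[Jf_\beta=[f_\alpha,f_\beta],\qquad J[f_\alpha,f_\beta]=-[f_\alpha,f_\beta],\qquad Je_{\delta'}=p\,e_{\delta'}.\]
Hence $JF_\beta=0$ if $\alpha\perp\beta$, and $(J+1)JF_\beta=0$ in any case.

For the other order, let $\alpha$ and $\beta$ be adjacent. Then $\tau\neq2\beta$ by ($\Sigma$1), so $(\ad F_\beta)^2f_\alpha=0$ by \eqref{zero}. Moreover $[F_\beta,z_D]=bF_\beta-p\,e_{\delta'}$ commutes with $F_\beta$ by \eqref{commute}. Thus $(\ad F_\beta)^2F_\alpha=0$.

\textbf{Neither root simple.} The situation is symmetric, so one order suffices. We have $[f_\alpha,e_{\delta'}]=[f_\beta,e_\delta]=0$. Applying \eqref{obtuse} to both roots gives
\[(\delta,\delta')=(\sigma,\tau)-(\alpha,\tau)-(\beta,\sigma)+(\alpha,\beta)\geq(\alpha,\beta).\]
If $\alpha\perp\beta$, then $[e_\delta,e_{\delta'}]=0$, and so $[F_\alpha,F_\beta]=0$.

Let $\alpha$ and $\beta$ be adjacent. If $\sigma\neq2\alpha$, then $(\ad F_\alpha)^2f_\beta=0$ by \eqref{zero}, and $(\ad F_\alpha)^2e_{\delta'}=(\ad e_\delta)^2e_{\delta'}=0$ by \eqref{commute}. If $\sigma=2\alpha$, then $(\alpha,\delta')$ is nonpositive, and it is odd by ($\Sigma$1), so it equals $-1$. Both $f_\beta$ and $e_{\delta'}$ then generate two-dimensional modules for the $\mathfrak{sl}_2$ of $\alpha$. Hence $(\ad F_\alpha)^2F_\beta=F_\beta$.

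\subsection{Admissibility}

Let $\psi$ be the solution given by Lemma~\ref{serre}. The cocycle $\psi_\sigma$ is not a coboundary. Indeed, nonzero coboundaries of weight $\sigma$ exist only when $\sigma$ is a root. In type $a_n$ with $n\geq2$, the cochain $de_\sigma$ is nonzero at both nodes, while only one node is active. For $\sigma=\alpha$ we have $de_\alpha(f_\alpha)=-z_D-z_{D'}$, where $\A(\alpha)=\{D,D'\}$, and this is not proportional to $x_\alpha$. The same holds for $\tau$. So the $\lambda$-normal form of $\psi$ has nonzero components in weights $\sigma$ and $\tau$.

Let $D\in\A$. By Lemma~\ref{regular}(ii), it remains to find a $D$-regular $N$-conjugate of $\psi$. If $x_\alpha=z_D$ for every $\alpha\in\Sigma'\cap S$ that moves $D$, then $\psi$ itself is $D$-regular, by (A1) and Lemma~\ref{regular}(iii).

Otherwise we may assume that $\sigma=\alpha$, that $\A(\alpha)=\{D,D'\}$ and that $x_\alpha=z_{D'}$. Then $D(\tau)\leq D'(\tau)$ and $D(\tau)+D'(\tau)=(\alpha,\tau)\leq0$, so $D(\tau)\leq0$. For $u=\exp(-e_\alpha)\in N$ we have
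\[uF_\alpha\equiv f_\alpha-z_D\pmod{\fk},\qquad uF_\beta=f_\beta+x_\beta-[e_\alpha,x_\beta]\quad(\beta\neq\alpha).\]
The new terms $[e_\alpha,x_\beta]$ belong to the component of weight $\tau+\alpha$. If $D(\tau)<0$, then $D(\tau+\alpha)\leq0$, so they are allowed.

If $D(\tau)=0$, then $D'(\tau)=(\alpha,\tau)=0$, and the new terms vanish. For $\tau\notin S$, this holds because $\alpha$ is neither in $\supp\tau$ nor adjacent to it. For $\tau=\beta\in S$, the sets $\A(\alpha)$ and $\A(\beta)$ are disjoint, so $x_\beta=z_E$ with $E(\alpha)=0$.

In both cases $u\psi$ is $D$-regular by Lemma~\ref{regular}(iii). This proves Proposition~\ref{ranktwo}, and with it Theorem~\ref{main}. \qed

\end{document}
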